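# Posterior contraction and Bernstein–von Mises theorems under arbitrary model error for the 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian data assimilation with the periodic two-dimensional Navier–Stokes equations when the data come from an arbitrary, sufficiently smooth velocity field. The field need not solve any equation, and its distance from the model is fixed and may be large. The noise may be heteroscedastic and non-Gaussian, with wrongly specified variances. We prove that the unpenalised misfit always attains its infimum over initial conditions, and that its minimisers form a compact set of states as smooth as the data-generating field. For every such field, the surrogate posterior arising from a Gaussian process prior contracts about this set at an algebraic rate. For an open dense set of fields the minimiser is unique, the posterior attains the minimax rate of the correctly specified problem, and a functional Bernstein–von Mises theorem holds with a sandwich covariance.

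## 1 Introduction

### 1.1 Statistical inference with an incorrect dynamical model

In data assimilation one observes a velocity field $g$ on a time-space cylinder $Q$ through noisy point values

$$Y_i=g(Z_i)+\varepsilon_i,\qquad i=1,\dots,N. \tag{1.1}$$

One then fits a solution $u_\theta$ of an evolution equation with unknown initial condition $\theta$. Given a prior $\Pi_N$ and proxy variances $s_i^2$, inference is based on the surrogate posterior

$$d\widetilde\Pi_N(\theta\mid D_N)\propto e^{\tilde\ell_N(\theta)}\,d\Pi_N(\theta),\qquad \tilde\ell_N(\theta)=-\frac12\sum_{i=1}^N s_i^{-2}|Y_i-u_\theta(Z_i)|^2, \tag{1.2}$$

where $D_N=(Y_i,Z_i)_{i\le N}$. If $g=u_{\theta_0}$ for some $\theta_0$, this procedure is well understood; see Nickl (2023, 2024), Nickl and Titi (2024) and Konen and Nickl (2025).

A physical flow does not solve the chosen equation exactly, and collecting more data does not reduce the discrepancy. Parametric theory (Berk, 1966; White, 1982; Kleijn and van der Vaart, 2012) suggests that the posterior should then concentrate near a *pseudo-true* state, that is, a minimiser of

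$$J_g(\theta)=\int_Q|g-u_\theta|^2 . \tag{1.3}$$

For a nonlinear PDE it is not clear that such a state exists. The functional (1.3) has no penalty term. For the Navier–Stokes equations it behaves locally like a squared $H^{-1}$ norm of $\theta$, which is one derivative weaker than the critical space $L^2$ in which the equations are solved. If a minimiser does exist, it might be too rough for the prior to approximate at a useful rate. Finally, the set of trajectories is neither convex nor bounded.

### 1.2 Prior works and contributions

The closest work is Seizilles and Siebel (2026). They prove contraction of surrogate posteriors in nonlinear inverse problems under *mild* misspecification: the error in the forward map is at most of order $\delta_N^2$, where $\delta_N$ is the contraction rate, and the proxy variances are consistent. In their Navier–Stokes example, viscosity and forcing must be known to accuracy $N^{-\alpha/(\alpha+1)}/\log N$, where $\alpha$ is the regularity of the prior. They identify non-convexity as the obstacle to using the general theory of misspecified models.

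That theory (Kleijn and van der Vaart, 2006) assumes that a Kullback–Leibler minimiser exists. In regression it treats uniformly bounded classes that are convex or contain the truth. Among recent contributions, Jambhale (2026) allows dependent errors and unknown viscosity within a correct model, and Reimann et al. (2026) modify the likelihood to reduce the effect of surrogate error on a finite-dimensional parameter. In variational data assimilation, minimisers are usually obtained by adding a Tikhonov term (see Cox, 2013). Minimisers of nonlinear tracking problems need not be unique (Pighin, 2020; Christof and Hafemeyer, 2020).

We treat the 2D Navier–Stokes model with no restriction on the size of the model error. The results are as follows.

1. For **every** sufficiently smooth $g$, pseudo-true states exist, form a compact set, and are as smooth as $g$ (Theorem 3.2).
2. For **every** such $g$, the surrogate posterior contracts about this set at an algebraic rate (Theorem 3.4). The noise needs only bounded conditional variances, and the proxies need not be consistent.
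3. For an **open dense** set of $g$, which contains the model, the pseudo-true state is unique and is recovered at the minimax rate of the correctly specified problem (Theorem 3.5). Posterior forecasts satisfy a functional Bernstein–von Mises theorem, and their sampling covariance has sandwich form (Theorem 3.7).

Two observations drive the proofs. First, outside a fixed ball of $L^2$, the Navier–Stokes flow itself decreases $J_g$. This replaces coercivity. Second, at a minimiser the adjoint state vanishes at both ends of the time interval. Since the small scales of a trajectory live near $t=0$, this supplies the smallness needed to gain regularity beyond the critical level. It also makes the non-convex part of the Hessian compact.

Several tools are borrowed. The time shift is an analogue of the inner variations used for autonomous variational problems. Time-weighted norms go back to Kato (1984). Global optimality is read off from an adjoint state in Ahmad Ali, Deckelnick and Hinze (2016) and Brenier (2018). The finite-dimensional reduction follows Simon (1983), and the density argument is that of Stechkin (1963). The $H^{-1}$ stability estimate is due to Konen and Nickl (2025). The last statistical step draws on Knapik, van der Vaart and van Zanten (2011), Castillo and Nickl (2013) and Spokoiny and Panov (2019).

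The results concern one equation, observed uniformly from time zero. We assume $\alpha\ge20$, which is not optimised, and our constants depend on $g$.

**Outline of the paper.** Section 2 describes the setting and Section 3 states the results. Section 4 gives examples. The proofs are in Section 5, and auxiliary estimates are in the appendices.

## 2 Setting

### 2.1 Notation and function spaces

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. After rescaling time, the observation window is $[0,1]$, and $Q=[0,1]\times\mathbb T^2$.

We write $H^s$ for Sobolev spaces on $\mathbb T^2$, and $H^s_\diamond$ for the subspace of divergence-free vector fields of mean zero. Put $H=H^0_\diamond$. Let $P$ be the orthogonal projection of $L^2$ onto $H$. Let $A=-\Delta$ on $H$, with orthonormal eigenfunctions $e_j$ and eigenvalues $\lambda_j\asymp j$.

The $H^s$ norm is denoted by $\|\cdot\|_s$. On $H^s_\diamond$ we take $\|h\|_s=\|A^{s/2}h\|_{L^2}$, with inner product $\langle\cdot,\cdot\rangle_s$ and distance $\operatorname{dist}_s$. The $L^2(\mathbb T^2)$ pairing is $\langle\cdot,\cdot\rangle$, while $\langle\cdot,\cdot\rangle_Q$ and $\|\cdot\|_Q$ refer to $L^2(Q)$. We abbreviate $L^2([0,1],H^s)$ to $L^2H^s$, and similarly for other spaces. Set

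$$\mathcal Y^s=L^2H^{s+1}\cap H^1H^{s-1}\hookrightarrow CH^s .$$

### 2.2 The forward map

Fix $\nu>0$ and a smooth, time-independent $f\in H$. With $B[a,b]=P[(a\cdot\nabla)b]$, let $u_\theta$ solve

$$\partial_tu+\nu Au+B[u,u]=f,\qquad u(0)=\theta\in H. \tag{2.1}$$

Then $d(\theta,\theta')=\|u_\theta-u_{\theta'}\|_Q$ is a metric on $H$. The linearised equation along a trajectory $u$ is

$$\partial_tU+\nu AU+B[u,U]+B[U,u]=0,\qquad U(0)=h, \tag{2.2}$$

and its solution is denoted by $U_h$. The *adjoint state along $u$ with source $F$* is the $H$-valued solution of

$$-\partial_t\phi+\nu A\phi-P[(S\phi)u]=PF,\qquad\phi(1)=0,\qquad S\phi:=\nabla\phi+(\nabla\phi)^{\mathsf T}. \tag{2.3}$$

Appendix A collects the properties of these equations that we use.

### 2.3 Observation model, Bayesian approach and misspecification

Fix an integer $\alpha\ge20$. The data follow (1.1), and the posterior is (1.2).

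**Condition 2.1 (Ground truth and noise).**

- **[GT]** The field $g:Q\to\mathbb R^2$ belongs to $\mathcal Y^\alpha$.
- **[NV]** The pairs $(Z_i,\varepsilon_i)$ are independent, $Z_i$ is uniform on $Q$, $\mathbb E[\varepsilon_i\mid Z_i]=0$ and $\mathbb E[|\varepsilon_i|^2\mid Z_i]\le\sigma_\infty^2<\infty$.
- **[PV]** The proxy variances are deterministic and satisfy $0<s_0^2\le s_i^2\le s_\infty^2<\infty$.

No relation is assumed between $g$ and (2.1), or between $s_i^2$ and the true variances. We write $J=J_g$ and

$$m=\inf_HJ,\qquad\mathcal E(\theta)=J(\theta)-m,\qquad\Theta^*=\{\theta\in H:\mathcal E(\theta)=0\},\qquad\mu_N=\frac1N\sum_{i\le N}s_i^{-2}.$$

Since $\mathbb E\tilde\ell_N(\theta)=-\frac12N\mu_NJ(\theta)+\text{const}$, the set $\Theta^*$ consists of the Kullback–Leibler minimisers.

### 2.4 Conditions on the prior

**Condition 2.2 (Prior).** $\Pi_N$ is the law of $\rho_N^{-1}\sum_j\lambda_j^{-\alpha/2}\gamma_je_j$, where the $\gamma_j$ are i.i.d. standard normal and $1\lesssim\rho_N^2\lesssim N^{1/(\alpha+1)}$.

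This prior is carried by $H^{18}_\diamond$. The range of $\rho_N$ includes a fixed prior, and also the scaling $\rho_N^2=N^{1/(\alpha+1)}$ used for this equation by Seizilles and Siebel (2026). The surrogate posterior mean is denoted by $\tilde\theta_N$.

## 3 Posterior contraction for misspecified models

### 3.1 Preliminary results: the pseudo-true states

**Definition 3.1.** A field $g$ is *regular* if there are $\theta^*\in H$ and $c>0$ such that

$$J_g(\theta)-J_g(\theta^*)\ge c\,d(\theta,\theta^*)^2\qquad\text{for all }\theta\in H.$$

Given $\theta^*\in\Theta^*$, put $u^*=u_{\theta^*}$ and $r=g-u^*$. Let $\phi^*$ be the adjoint state along $u^*$ with source $r$. With $U_h$ taken along $u^*$, define a symmetric form, and the associated operator, by

$$\mathcal K(h,h')=\langle\mathcal Kh,h'\rangle=\langle(I-S\phi^*)U_h,U_{h'}\rangle_Q . \tag{3.1}$$

It is half the Hessian of $J$ at $\theta^*$.

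**Theorem 3.2 (Pseudo-true states).** *Let $k\ge2$ be an integer.*

*(i) For every $g\in\mathcal Y^k$, the set $\Theta^*$ is a non-empty compact subset of $H^k_\diamond$.*

*(ii) For every $g\in\mathcal Y^k$ there are $q\ge2$ and $C,\eta>0$ with the following property. For each $\theta\in H$ with $\mathcal E(\theta)\le\eta$ there is $\bar\theta\in H^k_\diamond$ such that*

$$d(\theta,\bar\theta)^2+\operatorname{dist}_k(\bar\theta,\Theta^*)^q\le C\,\mathcal E(\theta).$$

*(iii) The regular fields form an open dense subset of $\mathcal Y^k$ that contains $\{u_\theta:\theta\in H^k_\diamond\}$. On this set, the map $g\mapsto\theta^*\in H^k_\diamond$ is real-analytic. For regular $g$ we have $\mathcal K(h,h)\asymp\|h\|_{-1}^2$, and $\mathcal K:H^k_\diamond\to H^{k+2}_\diamond$ is an isomorphism.*

**Remark 3.3.** The choice $g=u_\theta$ shows that the regularity in (i) is optimal.

Existence depends on observing the flow from time zero. Suppose that $f=0$ and that the misfit is integrated only over $[t_0,1]$, with $t_0>0$. Let $g(t)=e^{-\nu(t-t_0)A}g_0$ for a smooth, non-analytic shear flow $g_0\in H$. Truncating the Fourier series of $g_0$ shows that the infimum is zero. It is not attained, because $u_\theta(t_0)$ is always analytic (Foias and Temam, 1989).

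### 3.2 Basic contraction theorem

**Theorem 3.4 (Contraction for every ground truth).** *Assume Conditions 2.1 and 2.2. There is $\gamma=\gamma(g)>0$ such that, for every $M_N\to\infty$,*

$$\widetilde\Pi_N\Big(\theta:\ \mathcal E(\theta)\le M_NN^{-1/2},\ \operatorname{dist}_2(\theta,\Theta^*)\le N^{-\gamma}\ \Big|\ D_N\Big)\longrightarrow1\quad\text{in probability.}$$

Since $H^2\hookrightarrow C(\mathbb T^2)$, the initial condition is recovered uniformly in space, up to the choice of a point in $\Theta^*$.

### 3.3 Optimal rates for the inverse problem

Define

$$\Lambda_N=(N/\rho_N^2)^{1/(2\alpha+2)},\qquad\delta_N(s)=N^{-1/2}\Lambda_N^{s+2}+\Lambda_N^{s-\alpha}.$$

**Theorem 3.5 (Contraction for regular ground truths).** *Assume Conditions 2.1 and 2.2, and let $g$ be regular. For $-1\le s\le18$ and every $M_N\to\infty$,*

$$\widetilde\Pi_N\big(\theta:\|\theta-\theta^*\|_s\le M_N\delta_N(s)\mid D_N\big)\longrightarrow1\quad\text{in probability},$$

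*and $\|\tilde\theta_N-\theta^*\|_s=O_{\mathbb P}(\delta_N(s))$. If $\rho_N^2\asymp N^{1/(\alpha+2)}$, then $\delta_N(s)\asymp N^{-(\alpha-s)/(2\alpha+4)}$.*

The last rate is the minimax rate over $H^\alpha$-balls in the correctly specified Gaussian model. Indeed, Kullback–Leibler divergences in that model are of order $N\|\theta-\theta'\|_{-1}^2$ by Lemma A.1(ii), so the usual hypercube lower bound applies to the modes $j\asymp N^{1/(\alpha+2)}$. For $\rho_N^2=N^{1/(\alpha+1)}$, the case $s=-1$ gives the forward rate $N^{-\alpha/(2\alpha+2)}$ of Seizilles and Siebel (2026).

### 3.4 Bernstein–von Mises theorem

**Condition 3.6 (Limiting variances).** We have $\sup_i\mathbb E|\varepsilon_i|^3<\infty$. Moreover $\mu_N\to\mu$, $N^{-1}\sum_is_i^{-4}\to\mu'$, and $N^{-1}\sum_is_i^{-4}\operatorname{Cov}(\varepsilon_i\mid Z_i=z)\to\Sigma(z)$ for almost every $z\in Q$.

**Theorem 3.7.** *Assume Conditions 2.1, 2.2 and 3.6, and let $g$ be regular. There are centred Gaussian variables $X,X'$ in $H^{-3}_\diamond$ such that, for smooth $\psi\in H$ and $\chi=(\mu\mathcal K)^{-1}\psi$,*

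$$\mathbb E\langle X,\psi\rangle^2=\langle\chi,\psi\rangle,\qquad\mathbb E\langle X',\psi\rangle^2=\big\langle(\Sigma+\mu'rr^{\mathsf T})U_\chi,U_\chi\big\rangle_Q,$$

*and the following statements hold.*

*(i) In $H^{-3}_\diamond$, the posterior law of $\sqrt N(\theta-\tilde\theta_N)$ converges weakly in probability to the law of $X$, and $\sqrt N(\tilde\theta_N-\theta^*)\to X'$ in distribution.*

*(ii) Let $0<t_0<t_1<\infty$. In $C([t_0,t_1]\times\mathbb T^2,\mathbb R^2)$, the posterior law of $\sqrt N(u_\theta-u_{\tilde\theta_N})$ converges weakly in probability to the law of $U_X$, and $\sqrt N(u_{\tilde\theta_N}-u^*)\to U_{X'}$ in distribution.*

Here weak convergence in probability means that the bounded Lipschitz distance tends to zero in probability.

**Remark 3.8 (Uncertainty quantification).** Under correct specification, $r=\phi^*=0$ and $\Sigma=\mu I$. Then $X$ and $X'$ have the same law, as in Konen and Nickl (2025).

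In general the two laws differ. Consider one component of $u^*(t,x)$ with $t>0$. Let $a$ and $b$ be the standard deviations of the same component of $U_X(t,x)$ and $U_{X'}(t,x)$, and suppose that both are positive. An equal-tailed credible interval of nominal level $\mathbb P(|\mathcal N(0,1)|\le z)$ then has asymptotic coverage $\mathbb P(|\mathcal N(0,1)|\le za/b)$.

Exact coverage can be restored when the data are i.i.d. and the $s_i$ are equal. Split the sample into a fixed number of equal blocks, at least two, and compute the forecast $u_{\tilde\theta}(t,x)$ in each block. By (ii), the Student interval formed from these forecasts is asymptotically exact (cf. Ibragimov and Müller, 2010).

## 4 Examples

### 4.1 Example 1: Wrong viscosity and forcing

Let $g$ solve (2.1) from $\theta_0\in H^\alpha_\diamond$, but with viscosity $\nu_0>0$ and a possibly time-dependent forcing $f_0\in L^2H^{\alpha-1}_\diamond$. Then $g\in\mathcal Y^\alpha$ (Konen and Nickl, 2025). Hence Theorem 3.4 applies for all values of $\nu_0$ and $f_0$.

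**Corollary 4.1.** *Put $\mathsf e=|\nu-\nu_0|+\|f-f_0\|_{L^2H^{\alpha-1}}$. There are $\mathsf e_0,C>0$, depending only on $\nu,f,\theta_0,\alpha$, such that $g$ is regular and $\|\theta^*-\theta_0\|_\alpha\le C\mathsf e$ whenever $\mathsf e\le\mathsf e_0$. In that case, under Conditions 2.1 and 2.2,*

$$\|\tilde\theta_N-\theta_0\|_s\le C\mathsf e+O_{\mathbb P}(\delta_N(s)),\qquad-1\le s\le18 .$$

*Proof.* By Lemma A.1(i) and the implicit function theorem, $(\nu_0,f_0)\mapsto g\in\mathcal Y^\alpha$ is analytic near $(\nu,f)$. Its value there is $u_{\theta_0}$, whose pseudo-true state is $\theta_0$. Apply Theorems 3.2(iii) and 3.5. ∎

The threshold $\mathsf e_0$ does not depend on $N$.

### 4.2 Example 2: Wrong physics

Theorem 3.4 also applies when $g$ is a smooth Euler flow, a smooth compressible flow, or the horizontal velocity of a smooth periodic three-dimensional flow on a plane.

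Identity (5.4) below gives a sufficient condition for regularity. Suppose that a state $\theta^*\in H$ has $\phi^*(0)=0$, and that the eigenvalues of $S\phi^*$ are bounded on $Q$ by a constant less than one. Then $\theta^*$ is the global minimiser and $g$ is regular.

Non-regular fields exist for every $\nu$ and $f$. To see this, take smooth $\theta^*$ and $h$ with $B[h,h]\ne0$. Choose a smooth $H$-valued $\phi$, vanishing at $t=0$ and $t=1$, such that

$$\langle(S\phi)w,w\rangle_Q=-2\langle\phi,B[w,w]\rangle_Q>0\qquad\text{for }w=u_{\theta^*+h}-u^* .$$

Scale $\phi$ so that the supremum of $\langle(S\phi)w,w\rangle_Q/\|w\|_Q^2$ over all $w=u_\theta-u^*\neq0$ equals one. Let $r$ be the left side of (2.3) with $u=u^*$. By (5.4), $\theta^*$ minimises $J_{u^*+r}$, but quadratic growth fails.

## 5 Proofs of Section 3

In Sections 5.1–5.4, $k\ge2$ is an integer and $g\in\mathcal Y^k$. The facts (F1)–(F4) are listed in Appendix A.

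### 5.1 Existence of minimisers

**Lemma 5.1.** *Every sequence $\theta_n\in H$ with $J(\theta_n)\to m$ has a subsequence that converges in $d$ to a point of $\Theta^*$.*

*Proof.* Let $J(\theta)<m+1$ and $u=u_\theta$. Since (2.1) is autonomous,

$$\beta(s):=J(u(s))=\int_0^1\|u(t+s)-g(t)\|_0^2\,dt .$$

This function is continuous on $[0,\infty)$. For $s>0$, differentiate and integrate by parts in $t$ to obtain

$$\beta'(s)=\|u(1+s)-g(1)\|_0^2-\|u(s)-g(0)\|_0^2+2\int_0^1\langle\partial_tg(t),u(t+s)-g(t)\rangle\,dt. \tag{5.1}$$

If $\beta(s)\le m+1$, then $\|u(\cdot+s)\|_Q$ is bounded, and so is $\|u(1+s)\|_0$ by (F2). In that case

$$\beta'(s)\le C_1-\tfrac12\|u(s)\|_0^2,$$

with $C_1$ independent of $\theta$ and $s$.

Fix $R_0^2>\max(4C_1,C_0)$, where $C_0$ is the constant in (F2). Let $s_\theta$ be the first time at which $\|u(s)\|_0\le R_0$. It is finite by (F2). A continuity argument shows that $\beta$ decreases on $[0,s_\theta]$, and that

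$$J(u(s_\theta))+\frac14\int_0^{s_\theta}\|u(s)\|_0^2\,ds\le J(\theta). \tag{5.2}$$

Apply this to $\theta_n$, with $s_n=s_{\theta_n}$ and $\theta_n'=u_{\theta_n}(s_n)$. We obtain

$$\|\theta_n'\|_0\le R_0,\qquad J(\theta'_n)\to m,\qquad R_0^2s_n\le\int_0^{s_n}\|u_{\theta_n}\|_0^2\to0 .$$

Along a subsequence, $\theta_n'\rightharpoonup\theta^*$ in $H$. By (F1), $u_{\theta_n'}\to u_{\theta^*}$ in $L^2(Q)$, so $\theta^*\in\Theta^*$. Finally, $u_{\theta_n}(t)=u_{\theta_n'}(t-s_n)$ for $t\ge s_n$. The last display and continuity of translations in $L^2$ give $d(\theta_n,\theta^*)\to0$. ∎

### 5.2 Regularity of minimisers

Let $\theta,\theta'\in H$ and $w=u_\theta-u_{\theta'}$. Let $\phi$ be the adjoint state along $u_{\theta'}$ with source $F\in L^2(Q)$. The difference $w$ solves (2.2) along $u_{\theta'}$ with right side $-B[w,w]$. For divergence-free $a,b$ we have

$$\langle B[a,b]+B[b,a],\phi\rangle=-\langle(S\phi)a,b\rangle .$$

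Pairing (2.3) with $w$, or with $U_h$, therefore gives

$$2\langle F,w\rangle_Q=2\langle\phi(0),\theta-\theta'\rangle+\langle(S\phi)w,w\rangle_Q,\qquad\langle F,U_h\rangle_Q=\langle\phi(0),h\rangle. \tag{5.3}$$

Taking $F=g-u_{\theta'}$ yields

$$J(\theta)-J(\theta')=-2\langle\phi(0),\theta-\theta'\rangle+\langle(I-S\phi)w,w\rangle_Q. \tag{5.4}$$

The last term is $O(\|\theta-\theta'\|_0^2)$, by (F1), Lemma A.1(iii) and the embedding $\mathcal Y^0\hookrightarrow L^4(Q)$. Hence $\phi(0)=0$ whenever $\theta'\in\Theta^*$.

We use the operators

$$\mathsf MF=\int_0^1e^{-\nu sA}PF(s)\,ds,\qquad\mathcal K_0=\int_0^1e^{-2\nu sA}ds=(2\nu A)^{-1}(I-e^{-2\nu A}).$$

For every real $a$, Cauchy–Schwarz in each Fourier mode shows that $\mathsf M:L^2H^{a+1}\to H^{a+2}_\diamond$ is bounded. Also $\mathcal K_0:H^a_\diamond\to H^{a+2}_\diamond$ is an isomorphism.

**Proposition 5.2.** *Let $\theta\in H$ and $u=u_\theta$. Suppose that the adjoint state $\phi$ along $u$ with source $g-u$ satisfies $\phi(0)=0$. Then $\theta\in H^k_\diamond$ and $\|\nabla\phi(t)\|_{L^\infty}\lesssim t^{1/4}$.*

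*Proof.* Constants in this proof may depend on $\theta$. Put

$$y_u(t)=\|u(t)\|_{L^6},\qquad y_\phi(t)=\|\nabla\phi(t)\|_{L^\infty},\qquad\omega(t)=t^{1/3}(1+y_u(t)).$$

Since $u$ is smooth for $t>0$, both $y_u$ and $y_\phi$ are bounded on each interval $[\tau,1]$, $\tau>0$; for $y_\phi$ use Lemma A.1(iii). The enstrophy inequality gives

$$t\|u(t)\|_1^2\le\int_0^t\|u\|_1^2+Ct^2\to0\qquad(t\to0).$$

As $\|u\|_{L^6}\lesssim\|u\|_0^{1/3}\|u\|_1^{2/3}$, the function $\omega$ is bounded and $\omega(0+)=0$.

With $F=g-u+(S\phi)u$ we have

$$\phi(t)=\int_t^1e^{-\nu(s-t)A}PF(s)\,ds,\qquad\|F(s)\|_{L^6}\lesssim s^{-1/3}\omega(s)(1+y_\phi(s)). \tag{5.5}$$

Let $E_\gamma$ be the space of functions $y$ on $(0,1]$ with $\sup_t t^\gamma|y(t)|<\infty$. A non-negative kernel $\varkappa(t,s)$ that is homogeneous of degree $-1$ defines a bounded operator on $E_\gamma$ if $\int_0^\infty\varkappa(1,s)s^{-\gamma}ds<\infty$.

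**Step 1: $y_\phi\in E_{1/3}$.** By (5.5) and (F4),

$$y_\phi(t)\lesssim\int_t^1(s-t)^{-2/3}s^{-1/3}\omega(s)(1+y_\phi(s))\,ds .$$

Let $Y(\tau)=\sup_{t\ge\tau}t^{1/3}(1+y_\phi(t))$, which is finite for $\tau>0$. Note that $\int_1^\infty(s-1)^{-2/3}s^{-2/3}ds<\infty$. Splitting the integral at $\tau_0>\tau$ therefore gives

$$Y(\tau)\le1+C\,Y(\tau)\sup_{s\le\tau_0}\omega(s)+C\,Y(\tau_0),$$

with $C$ independent of $\tau$ and $\tau_0$. Fix $\tau_0$ small enough to absorb the middle term, and let $\tau\to0$.

**Step 2: $y_\phi$ is bounded and $y_\phi(0+)=0$.** Subtract $0=e^{-\nu tA}\phi(0)$ from (5.5):

$$\phi(t)=\int_t^1\big(e^{-\nu(s-t)A}-e^{-\nu(s+t)A}\big)PF(s)\,ds-\int_0^te^{-\nu(s+t)A}PF(s)\,ds .$$

The difference in the first integral equals $\nu\int_{s-t}^{s+t}Ae^{-\nu\sigma A}d\sigma$. Thus (F4) gives

$$y_\phi(t)\lesssim\int_0^1G(t,s)\|F(s)\|_{L^6}\,ds,\qquad G(t,s)=\begin{cases}t^{-2/3},&s<t,\\(s-t)^{-2/3}-(s+t)^{-2/3},&s>t.\end{cases} \tag{5.6}$$

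The kernel $G(t,s)s^{-1/3}$ is homogeneous of degree $-1$, and $G(1,s)=O(s^{-5/3})$ as $s\to\infty$. It is therefore bounded on both $E_{1/3}$ and $E_0$. Lemma B.1, applied to $1+y_\phi$, shows that $y_\phi$ is bounded. It follows that

$$y_\phi(t)\lesssim\int_0^{1/t}G(1,\sigma)\sigma^{-1/3}\omega(t\sigma)\,d\sigma\to0\qquad(t\to0)$$

by dominated convergence.

**Step 3: $y_u\in E_{1/24}$.** Write $u=e^{-\nu tA}\theta+v$, where

$$v(t)=\int_0^te^{-\nu(t-s)A}\big(f-P\operatorname{div}(u\otimes u)(s)\big)\,ds .$$

The equation $0=\phi(0)=\mathsf MF$ becomes

$$\theta=\mathcal K_0^{-1}\mathsf M\big(g-v+(S\phi)u\big). \tag{5.7}$$

Define

$$\mathsf T_1y(t)=\int_0^t(t-s)^{-2/3}s^{-1/3}y(s)\,ds,\qquad\mathsf T_2y(t)=\int_0^1\frac{y(s)}{t+s}\,ds .$$

Both operators are bounded on $E_\gamma$ for $0<\gamma<2/3$. By (F4),

$$\|v(t)\|_{L^6}\lesssim t+\int_0^t(t-s)^{-2/3}y_u(s)^2ds\le1+\mathsf T_1(\omega y_u)(t). \tag{5.8}$$

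The operator $(I-e^{-2\nu A})^{-1}$ is the identity plus a smoothing operator. Hence $\mathcal K_0^{-1}e^{-\nu\sigma A}P$ has norm $\lesssim\sigma^{-1}$ on $L^6$, and norm $\lesssim\sigma^{-7/6}$ from $L^6$ to $L^\infty$. Apply $e^{-\nu tA}$ to (5.7) and use (5.8). This gives

$$y_u\lesssim t^{-1/24}+(\mathsf T_1+\mathsf T_2+\mathsf T_2\mathsf T_1)\big((\omega+y_\phi)y_u\big).$$

We know that $y_u\in E_{1/3}$, and that $\omega+y_\phi$ is bounded and vanishes at $0+$. Lemma B.1 gives $y_u\in E_{1/24}$.

**Step 4: $u\in L^\infty(Q)$.** We now have $\|F(s)\|_{L^6}\lesssim s^{-1/24}$. By (5.6), $y_\phi(t)\lesssim t^{7/24}\le t^{1/4}$, which is the second assertion. Together with (5.8), this gives

$$\|v(t)\|_{L^6}+\|(S\phi)u(t)\|_{L^6}\lesssim t^{1/4}.$$

By (5.7) and (F4),

$$\|\theta\|_{L^\infty}\lesssim\|g\|_{L^2H^3}+\int_0^1s^{-7/6+1/4}ds<\infty,\qquad\|v(t)\|_{L^\infty}\lesssim t+\int_0^t(t-s)^{-5/6}s^{-1/12}ds\lesssim1 .$$

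**Step 5: Higher regularity.** For $a\in\{0,\frac12,1,\dots,k\}$ we prove by induction that

$$\theta\in H^a,\qquad u\in L^2H^{a+1},\qquad\phi\in L^2H^{a+2}.$$

This holds for $a=0$. Suppose that it holds for some $a<k$.

Since $u$ and $\nabla\phi$ are bounded, (F3) shows that $u\otimes u$ and $F$ belong to $L^2H^{a+1}$. Maximal regularity gives $v\in L^2H^{a+2}$ and $\phi\in L^2H^{a+3}$. Using (F3) again,

$$\|(S\phi)u(t)\|_{a+3/2}\lesssim t^{1/4}\|e^{-\nu tA}\theta\|_{a+3/2}+\|v(t)\|_{a+3/2}+\|\phi(t)\|_{a+5/2}.$$

The right side is square integrable in time, by the last bound in (F4). Since $g\in L^2H^{a+3/2}$, equation (5.7) gives $\theta\in H^{a+1/2}$. Then $u=e^{-\nu tA}\theta+v\in L^2H^{a+3/2}$, and the induction is complete. ∎

### 5.3 Local structure of the misfit

Fix $\theta^*\in\Theta^*$. Proposition 5.2, (F1) and Lemma A.1(iii) give

$$u^*\in\mathcal Y^k,\qquad\phi^*\in\mathcal Y^{k+2},\qquad\|S\phi^*(t)\|_{L^\infty}\lesssim t^{1/4}.$$

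The last bound has the following consequence.

**(C)** Suppose that $W_n\rightharpoonup W$ in $L^2(Q)$, and that the convergence is strong on $[\tau,1]\times\mathbb T^2$ for every $\tau>0$. Then $\langle(S\phi^*)W_n,W_n\rangle_Q\to\langle(S\phi^*)W,W\rangle_Q$.

By Lemma A.1(i) and the Aubin–Lions lemma, (C) applies to $W_n=U_{h_n}$ whenever $h_n\rightharpoonup h$ in $H^{-1}_\diamond$. Thus $\mathcal K$ is a compact perturbation of $\langle U_h,U_{h'}\rangle_Q$, which is an equivalent inner product on $H^{-1}_\diamond$. In particular, $\ker\mathcal K$ is finite-dimensional.

By (5.4) and Lemma A.1(ii),

$$\mathcal E(\theta^*+h)=\mathcal K(h,h)+O(\|h\|_2^3)\qquad\text{for }\|h\|_2\le1. \tag{5.9}$$

By density, $\mathcal K\ge0$ on $H^{-1}_\diamond$.

Choose smooth fields $\psi_1,\dots,\psi_p$ on $Q$ such that $\ell(w)=(\langle w,\psi_j\rangle_Q)_{j\le p}$ satisfies $\ell(U_h)\neq0$ for all $h\in\ker\mathcal K\setminus\{0\}$. If the kernel is trivial, take $p=0$. For $g'\in\mathcal Y^k$ and $a\in\mathbb R^p$, define

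$$J_{g',a}(\theta)=J_{g'}(\theta)+|\ell(u_\theta-u^*)-a|^2 .$$

**Proposition 5.3.** *There are $c,\epsilon>0$ and an analytic map $\vartheta$, from a neighbourhood of $(g,0)$ in $\mathcal Y^k\times\mathbb R^p$ into $H^k_\diamond$, such that $\vartheta(g,0)=\theta^*$ and, on this neighbourhood,*

$$J_{g',a}(\theta)\ge J_{g',a}(\vartheta(g',a))+c\,d(\theta,\vartheta(g',a))^2 \tag{5.10}$$

*for all $\theta\in H$ with $d(\theta,\theta^*)\le\epsilon$. If $p=0$, then $\mathcal K:H^k_\diamond\to H^{k+2}_\diamond$ is an isomorphism.*

*Proof.* For $\theta'\in H^k_\diamond$, let $\phi'$ be the adjoint state along $u_{\theta'}$ with source

$$g'-u_{\theta'}-\sum_j\big(\ell_j(u_{\theta'}-u^*)-a_j\big)\psi_j .$$

By (5.3), with $w=u_\theta-u_{\theta'}$,

$$J_{g',a}(\theta)-J_{g',a}(\theta')=-2\langle\phi'(0),\theta-\theta'\rangle+\langle(I-S\phi')w,w\rangle_Q+|\ell(w)|^2. \tag{5.11}$$

**Step 1: Solving $\phi'(0)=0$.** By Lemma A.1(iv), the map $(\theta',g',a)\mapsto\phi'(0)\in H^{k+2}_\diamond$ is analytic. It vanishes at $(\theta^*,g,0)$. Its derivative in $\theta'$ at that point is $h\mapsto\Phi_h(0)$, where $\Phi_h$ is the adjoint state along $u^*$ with source

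$$F_h=-(I-S\phi^*)U_h-\sum_j\ell_j(U_h)\psi_j .$$

By (5.3),

$$-\langle\Phi_h(0),h'\rangle=\mathcal K(h,h')+\ell(U_h)\cdot\ell(U_{h'}). \tag{5.12}$$

Since $\mathcal K\ge0$, the choice of $\ell$ makes the derivative injective.

Put $V_h=U_h-e^{-\nu tA}h$. Duhamel's formula gives

$$\Phi_h(0)=-\mathcal K_0h+\mathsf M\Big(-V_h+(S\phi^*)U_h-\sum_j\ell_j(U_h)\psi_j+(S\Phi_h)u^*\Big).$$

Lemma A.1(i), (F3), (F4) and Lemma A.1(iii) show in turn that

$$\|U_h\|_{\mathcal Y^{k-1}}+\|V_h\|_{\mathcal Y^k}+\|F_h\|_{L^2H^k}+\|\Phi_h\|_{\mathcal Y^{k+1}}\lesssim\|h\|_{k-1}.$$

The second inequality in (F3) and the last bound in (F4) then give

$$\|(S\Phi_h)u^*\|_{L^2H^{k+1}}\lesssim\|\nabla\Phi_h\|_{L^\infty(Q)}+\|\Phi_h\|_{L^2H^{k+2}}\lesssim\|h\|_{k-1},$$

$$\|(S\phi^*)U_h\|_{L^2H^{k+1}}\lesssim\|t^{1/4}U_h\|_{L^2H^{k+1}}+\|U_h\|_{L^2L^\infty}\lesssim\|h\|_{k-1/2}.$$

Thus $h\mapsto\Phi_h(0)+\mathcal K_0h$ is compact from $H^k_\diamond$ to $H^{k+2}_\diamond$. The derivative is Fredholm of index zero and injective, so it is an isomorphism. The analytic implicit function theorem provides $\theta'=\vartheta(g',a)$ with $\phi'(0)=0$. When $p=0$, (5.12) also gives the last assertion of the proposition.

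**Step 2: Quadratic growth.** Suppose that (5.10) fails for all $c$, $\epsilon$ and all neighbourhoods. By (5.11), there are $(g_n,a_n)\to(g,0)$ and $\theta_n\in H$ with $d(\theta_n,\theta^*)\to0$ such that the following holds. With

$$\theta'_n=\vartheta(g_n,a_n),\qquad w_n=u_{\theta_n}-u_{\theta_n'}\ne0,\qquad W_n=w_n/\|w_n\|_Q,$$

and $\phi_n'$ the corresponding adjoint states, we have

$$1-\langle(S\phi_n')W_n,W_n\rangle_Q+|\ell(W_n)|^2\le1/n. \tag{5.13}$$

Here $\|w_n\|_Q\to0$, $u_{\theta_n'}\to u^*$ in $\mathcal Y^k$, and $S\phi_n'\to S\phi^*$ uniformly on $Q$.

The energy identity for $w_n$ gives

$$\frac d{dt}\|w_n\|_0^2+\nu\|w_n\|_1^2\le C\|w_n\|_0^2,$$

where $C$ depends only on $\nu$ and $\sup_n\|u_{\theta_n'}\|_{L^\infty(Q)}$. No bound on $\theta_n$ is used. Multiplying by $t$ and integrating, we get

$$\sup_t\,t\|W_n(t)\|_0^2+\int_0^1t\|W_n\|_1^2\,dt\le C .$$

On each $[\tau,1]$, Ladyzhenskaya's inequality now shows that $B[w_n,W_n]\to0$ in $L^2H^{-1}$. Consequently $\partial_tW_n$ is bounded in the same space.

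By the Aubin–Lions lemma, a subsequence of $W_n$ converges in the sense of (C). Its limit $W$ has $\|W\|_Q\le1$ and solves the differential equation in (2.2), along $u^*$, on $(0,1)$. The equation gives $\partial_tW\in L^2H^{-2}$, so $W\in\mathcal Y^{-1}$. By uniqueness, $W=U_h$ for some $h\in H^{-1}_\diamond$.

Passing to the limit in (5.13) gives

$$(1-\|U_h\|_Q^2)+\mathcal K(h,h)+|\ell(U_h)|^2\le0 .$$

All three terms are non-negative. Hence $h\neq0$, $h\in\ker\mathcal K$ and $\ell(U_h)=0$, contrary to the choice of $\ell$. ∎

### 5.4 Proof of Theorem 3.2

**Parts (i) and (ii).** By Lemma 5.1 and Proposition 5.2, $\Theta^*$ is a non-empty subset of $H^k_\diamond$ that is compact for $d$. Fix $\theta^*\in\Theta^*$ and apply Proposition 5.3. Write $\vartheta(a)=\vartheta(g,a)$ and

$$\mathsf j(a)=J_{g,a}(\vartheta(a))-m .$$

This function is analytic and non-negative near $0\in\mathbb R^p$, and $\mathsf j(0)=0$. If $\mathsf j(a)=0$, then $\vartheta(a)\in\Theta^*$.

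For $\theta$ close to $\theta^*$ in $d$, choose $a=\ell(u_\theta-u^*)$. Then $J_{g,a}(\theta)=J(\theta)$, and (5.10) reads

$$\mathcal E(\theta)\ge\mathsf j(a)+c\,d(\theta,\vartheta(a))^2. \tag{5.14}$$

In particular, every minimiser near $\theta^*$ satisfies $\theta=\vartheta(\ell(u_\theta-u^*))$. Convergence in $d$ within $\Theta^*$ therefore implies convergence in $H^k$. This proves (i).

Łojasiewicz's inequality states that a real-analytic function $\mathsf j$ with $\mathsf j(0)=0$ satisfies $|\mathsf j(a)|\ge c\operatorname{dist}(a,\mathsf j^{-1}(0))^q$ near $0$, for some $c>0$ and $q\ge2$ (see Bierstone and Milman, 1988). Since $\vartheta$ is locally Lipschitz, we obtain

$$\operatorname{dist}_k(\vartheta(a),\Theta^*)^q\lesssim\mathsf j(a).$$

Together with (5.14), this proves the inequality in (ii) near $\theta^*$, with $\bar\theta=\vartheta(a)$. Cover $\Theta^*$ by finitely many such open neighbourhoods and take the largest $q$. By Lemma 5.1, their union contains $\{\mathcal E\le\eta\}$ for small $\eta$.

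**Part (iii).** A trajectory $g=u_\theta$ is regular with $c=1$.

For density, take any $g\in\mathcal Y^k$ and $\theta^*\in\Theta^*$. The field $g_\tau=u^*+\tau(g-u^*)$ lies in $\mathcal Y^k$, and

$$J_{g_\tau}(\theta)-J_{g_\tau}(\theta^*)=(1-\tau)\,d(\theta,\theta^*)^2+\tau\,\mathcal E(\theta).$$

So $g_\tau$ is regular for $0\le\tau<1$, and $g_\tau\to g$ as $\tau\to1$.

Now let $g$ be regular. By (5.9) and Lemma A.1, $\mathcal K(h,h)\asymp\|h\|_{-1}^2$. Thus $p=0$, and Proposition 5.3 gives the isomorphism. For $g'$ near $g$, (5.10) gives quadratic growth of $J_{g'}$ about $\theta'=\vartheta(g')$ on the set $\{d(\theta,\theta^*)\le\epsilon\}$. It also gives $J_{g'}(\theta')\le J_{g'}(\theta^*)$. If $d(\theta,\theta^*)>\epsilon$, then

$$J_{g'}(\theta)-J_{g'}(\theta')\ge\mathcal E(\theta)-2\|g'-g\|_Q\,d(\theta,\theta^*)\gtrsim d(\theta,\theta^*)^2\gtrsim d(\theta,\theta')^2,$$

provided that $g'$ is close enough to $g$. Hence $g'$ is regular, with minimiser $\vartheta(g')$. This proves openness and analyticity. ∎

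### 5.5 Likelihood estimates and small ball computations

From now on $k=\alpha$. Fix $\theta^*\in\Theta^*$ and write

$$h=\theta-\theta^*,\qquad w=u_\theta-u^*,\qquad\xi_i=\varepsilon_i+r(Z_i),\qquad L=1+\|\theta\|_2,\qquad R=1+\|\theta\|_{18}.$$

Note that $L\le R$. For vector fields, respectively scalar functions, $F$ on $Q$, define

$$\mathbb G_N(F)=\frac1{\sqrt N}\sum_is_i^{-2}\big(\xi_i\cdot F(Z_i)-\langle r,F\rangle_Q\big),\qquad\mathbb G_N'(F)=\frac1{\sqrt N}\sum_is_i^{-2}\Big(F(Z_i)-\int_QF\Big).$$

Then

$$\Delta_N(\theta):=\tilde\ell_N(\theta)-\tilde\ell_N(\theta^*)=-\tfrac12N\mu_N\mathcal E(\theta)+\sqrt N\,\mathbb G_N(w)-\tfrac12\sqrt N\,\mathbb G_N'(|w|^2). \tag{5.15}$$

**Lemma 5.4.** *Put $[F]=\|F\|_{L^2H^2}^{1/3}\|F\|_{H^1H^1}^{2/3}$. There are random variables $\Gamma_N$ with $\sup_N\mathbb E\Gamma_N^2<\infty$ such that $|\mathbb G_N(F)|\le\Gamma_N[F]$ and $|\mathbb G'_N(F)|\le\Gamma_N[F]$, simultaneously for all continuous $F$ with $[F]<\infty$.*

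*Proof.* Expand each component of $F$ in the bounded orthonormal basis proportional to $\cos(\pi jt)e^{2\pi il\cdot x}$, where $j\ge0$ and $l\in\mathbb Z^2$. Let $F_{jl}$ be the coefficients, and put $b_{jl}=(1+j)^{4/3}(1+|l|)^{8/3}$.

We have $\sum b_{jl}^{-1}<\infty$, and Hölder's inequality gives $\sum b_{jl}|F_{jl}|^2\lesssim[F]^2$. So the series converges uniformly. By Condition 2.1, both processes have uniformly bounded second moments at the basis functions. Let $\Gamma_N^2$ be a constant times the sum of the squared moduli of these values, weighted by $b_{jl}^{-1}$. Cauchy–Schwarz gives the claim. ∎

Fix $M>0$. We work on the event

$$\Omega_N=\Big\{\Gamma_N\le M,\ \sum_is_i^{-2}|\xi_i|^2\le MN\Big\},$$

which has probability at least $1-C/M$ for $M\ge1$. Constants may now depend on $M$, and $N$ is large. Conclusions in probability follow by letting $N\to\infty$ and then $M\to\infty$.

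By (F3), $[|w|^2]\lesssim\|w\|_{CW^{1,4}}[w]$. Lemma A.1(v) gives $\|w\|_{CW^{1,4}}\lesssim L$ and $[w]\lesssim L^{5/3}$. For $\|h\|_2\le1$, Lemma A.1(ii) bounds both quantities by $C\|h\|_2$. Therefore

$$\big|\Delta_N(\theta)+\tfrac12N\mu_N\mathcal E(\theta)\big|\lesssim\begin{cases}\sqrt N\,L^{8/3}&\text{for all }\theta\in H^2_\diamond,\\ \sqrt N\,\|h\|_2&\text{if }\|h\|_2\le1.\end{cases} \tag{5.16}$$

By (5.9) and (5.16), $\Delta_N\ge-C$ on the ball $\{\|h\|_2\le N^{-1/2}\}$.

**Lemma 5.5 (Localisation).** *There is $c_0>0$ with the following property. Let $\Delta$ be measurable with $\int e^\Delta d\Pi_N<\infty$, and let $\Delta\ge-C$ on $\{\|h\|_2\le N^{-1/2}\}$. Let $\Pi^\Delta$ be the probability measure proportional to $e^\Delta d\Pi_N$, and put*

$$\Theta_N(\Delta)=\{\theta\in H^{18}_\diamond:c_0R^2\le\Delta(\theta)+N^{1/8}\}.$$

*Then, for large $N$,*

$$\int_{\Theta_N(\Delta)^c}R\,d\Pi^\Delta\le\exp(-N^{1/8}/2).$$

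*Proof.* By Fernique's theorem and $\rho_N\gtrsim1$, we can choose $c_0$ such that $\sup_N\int Re^{c_0R^2}d\Pi_N<\infty$. Hence

$$\int_{\Theta_N(\Delta)^c}Re^\Delta\,d\Pi_N\lesssim e^{-N^{1/8}}.$$

For the denominator we use two standard bounds. The first is

$$\Pi_N(\|\theta-\theta^*\|_2\le\epsilon)\ge e^{-\rho_N^2\|\theta^*\|_\alpha^2/2}\,\Pi_N(\|\theta\|_2\le\epsilon)$$

(Giné and Nickl, 2016, Corollary 2.6.18). It applies because $\theta^*\in H^\alpha_\diamond$ by Theorem 3.2. The second is the small ball estimate $-\log\Pi_N(\|\theta\|_2\le\epsilon)\lesssim\epsilon^{-2/(\alpha-3)}$ for Gaussian series (Ghosal and van der Vaart, 2017, Section 11.4). Taking $\epsilon=N^{-1/2}$ gives $\int e^\Delta d\Pi_N\ge\exp(-CN^{1/17})$. ∎

**Lemma 5.6.** *Let $\bar\theta$ range over a bounded subset of $H^{18}_\diamond$. For all $\theta\in H^{18}_\diamond$, with $\Xi=d(\theta,\bar\theta)^{4/5}R^{1/5}$,*

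$$\|\theta-\bar\theta\|_2\lesssim\Xi+\Xi^{5/9}.$$

*Proof.* Put $\bar h=\theta-\bar\theta$ and $\bar w=u_\theta-u_{\bar\theta}$. Then $L\asymp1+\|\bar h\|_2$, and $\sup_t\|\bar w(t)\|_1\lesssim L$ by (F2). Hence

$$\frac d{dt}\|\bar w\|_0^2=-2\nu\|\bar w\|_1^2-2\langle B[\bar w,u_{\bar\theta}],\bar w\rangle\ge-CL^2 .$$

Enlarge $C$ so that $\tau=\|\bar h\|_0^2/(2CL^2)\le1$. On $[0,\tau]$ we have $\|\bar w\|_0^2\ge\frac12\|\bar h\|_0^2$. Integrating gives $\|\bar h\|_0^2\lesssim L\,d(\theta,\bar\theta)$. By interpolation,

$$\|\bar h\|_2\le\|\bar h\|_0^{8/9}\|\bar h\|_{18}^{1/9}\lesssim(1+\|\bar h\|_2)^{4/9}\,\Xi^{5/9}.$$

Consider the cases $\|\bar h\|_2\le1$ and $\|\bar h\|_2>1$ separately. ∎

### 5.6 Proof of Theorem 3.4

By Lemma 5.5, it suffices to consider $\theta\in\Theta_N(\Delta_N)$. Completing the square gives $\Delta_N\le\frac12\sum_is_i^{-2}|\xi_i|^2\lesssim N$. Together with (5.16), this shows that

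$$R^2\lesssim N,\qquad R^2+N\mathcal E(\theta)\lesssim\sqrt N\,L^{8/3}. \tag{5.17}$$

We have $d(\theta,\theta^*)^2\le2J(\theta)+2m\lesssim1+\mathcal E$. Lemma 5.6 with $\bar\theta=\theta^*$ therefore gives $L\lesssim(1+\mathcal E)^{2/5}R^{1/5}$. Since $L\le R$,

$$L^{8/3}=L^{5/2}L^{1/6}\lesssim(1+\mathcal E)R^{2/3}.$$

Insert this into (5.17). First, $\mathcal E\lesssim N^{-1/6}(1+\mathcal E)$, so that $\mathcal E\le1$. Next, $R^2+N\mathcal E\lesssim\sqrt NR^{2/3}$, which gives

$$R\lesssim N^{3/8},\qquad\mathcal E\lesssim N^{-1/4}.$$

Let $\bar\theta$ be given by Theorem 3.2(ii). It lies in a fixed bounded subset of $H^\alpha_\diamond$, and $d(\theta,\bar\theta)\lesssim N^{-1/8}$. In Lemma 5.6 we now have $\Xi\lesssim N^{-1/10+3/40}=N^{-1/40}$. Hence $\|\theta-\bar\theta\|_2\lesssim N^{-1/72}$.

In particular $L\lesssim1$, and (5.17) improves to $\mathcal E\lesssim N^{-1/2}$. Finally,

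$$\operatorname{dist}_2(\theta,\Theta^*)\lesssim N^{-1/72}+N^{-1/(2q)}. \tag{5.18}$$

Any $0<\gamma<\min\{1/72,1/(2q)\}$ has the required property. ∎

### 5.7 Proof of Theorem 3.5

**Step 1: Comparison with a Gaussian measure.** Define

$$\Delta_N^0(\theta)=\sqrt N\,\mathbb G_N(U_h)-\tfrac12N\mu_N\mathcal K(h,h),$$

and let $\mathcal N_N$ be the probability measure proportional to $e^{\Delta_N^0}d\Pi_N$. Since $[U_h]\lesssim\|h\|_2$, Lemma 5.5 applies to $\Delta_N^0$.

Let $\Delta$ be either $\Delta_N$ or $\Delta_N^0$. On $\Theta_N(\Delta)$ we have

$$\Delta(\theta)\le-cN\|h\|_{-1}^2+C\sqrt N\|h\|_2 .$$

For $\Delta_N^0$ this follows from Theorem 3.2(iii). For $\Delta_N$, (5.18) gives $\|h\|_2\le1$, and we use (5.16), regularity of $g$ and Lemma A.1(ii).

Put $V^2=R^2+N\|h\|_{-1}^2$. By interpolation,

$$\|h\|_2\le\|h\|_{-1}^{16/19}\|h\|_{18}^{3/19}\lesssim N^{-8/19}V .$$

Thus $V^2\lesssim N^{1/8}+N^{3/38}V$ on $\Theta_N(\Delta)$, and so $V\lesssim N^{3/38}$. Both sets $\Theta_N(\Delta)$ are therefore contained in

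$$\mathcal B_N=\{\|h\|_2\le CN^{-13/38}\}.$$

On $\mathcal B_N$, equations (5.9) and (5.15), with Lemmas 5.4 and A.1(ii), give

$$|\Delta_N-\Delta_N^0|\lesssim N\|h\|_2^3+\sqrt N\|h\|_2^2\lesssim N^{-1/38}.$$

Both measures put exponentially small mass outside $\mathcal B_N$. Hence the density of $\widetilde\Pi_N(\cdot\mid D_N)$ with respect to $\mathcal N_N$ is $1+O(N^{-1/38})$ on $\mathcal B_N$, and

$$\|\widetilde\Pi_N(\cdot\mid D_N)-\mathcal N_N\|_{\mathrm{TV}}\lesssim N^{-1/38}. \tag{5.19}$$

Let $\hat\theta_N$ be the mean of $\mathcal N_N$. Then $\|\hat\theta_N\|_{18}\le\int R\,d\mathcal N_N\lesssim N^{3/38}$. Integrate $\theta-\hat\theta_N$ against the difference of the two measures, and use Lemma 5.5 on $\mathcal B_N^c$. For $s\le18$ this gives

$$\|\tilde\theta_N-\hat\theta_N\|_s\lesssim N^{-1/38}\int\|\theta-\hat\theta_N\|_s\,d\mathcal N_N+N^{-1}. \tag{5.20}$$

**Step 2: The Gaussian measure.** On $H^\alpha_\diamond$ consider the coercive form

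$$\mathcal A_N(h,h')=N\mu_N\mathcal K(h,h')+\rho_N^2\langle h,h'\rangle_\alpha .$$

Define operators $C_N$ and $T_N$ by

$$\mathcal A_N(C_N\psi,\cdot)=\langle\psi,\cdot\rangle,\qquad\mathcal A_N(T_N\chi,\cdot)=\rho_N^2\langle\chi,\cdot\rangle_\alpha .$$

By Gaussian conjugacy, $\mathcal N_N$ is Gaussian with covariance $C_N$, and

$$\hat\theta_N-\theta^*=\zeta_N-T_N\theta^*,\qquad\langle\zeta_N,\psi\rangle=\sqrt N\,\mathbb G_N(U_{C_N\psi}).$$

Since $\mathcal K(h,h)\gtrsim\|h\|_{-1}^2$,

$$\langle C_Ne_j,e_j\rangle=\sup_h\{2\langle h,e_j\rangle-\mathcal A_N(h,h)\}\lesssim(N\lambda_j^{-1}+\rho_N^2\lambda_j^\alpha)^{-1}.$$

Condition 2.1 gives $\mathbb E\,\mathbb G_N(U_h)^2\lesssim\|h\|_{-1}^2$, whence

$$\mathbb E\langle\zeta_N,e_j\rangle^2\lesssim N\|C_Ne_j\|_{-1}^2\lesssim\langle C_Ne_j,e_j\rangle .$$

Sum over $j$ with weights $\lambda_j^s$, splitting at $j\asymp\Lambda_N^2$. We obtain

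$$\mathbb E\|\zeta_N\|_s^2+\int\|\theta-\hat\theta_N\|_s^2\,d\mathcal N_N\lesssim\begin{cases}N^{-1}\Lambda_N^{2s+4},&-2<s\le18,\\N^{-1},&s<-2.\end{cases} \tag{5.21}$$

It remains to bound the bias. Testing the definition of $T_N\chi$ with $T_N\chi$ gives $\|T_N\chi\|_\alpha\le\|\chi\|_\alpha$. For $\psi\in H^{\alpha+2}_\diamond$ we may also test with $\mathcal K^{-1}\psi$, which lies in $H^\alpha_\diamond$ by Theorem 3.2(iii). This gives

$$N\mu_N\langle T_N\chi,\psi\rangle=\rho_N^2\langle\chi-T_N\chi,\mathcal K^{-1}\psi\rangle_\alpha .$$

Hence $\|T_N\chi\|_{-\alpha-2}\lesssim(\rho_N^2/N)\|\chi\|_\alpha$. By interpolation,

$$\|T_N\chi\|_s\lesssim\Lambda_N^{s-\alpha}\|\chi\|_\alpha,\qquad-\alpha-2\le s\le\alpha. \tag{5.22}$$

The theorem follows from (5.19)–(5.22) and Markov's inequality. ∎

### 5.8 Proof of Theorem 3.7

**Part (i).** By (5.22) and Condition 2.2,

$$\sqrt N\|T_N\theta^*\|_{-3}\lesssim\rho_N\Lambda_N^{-2}\to0 .$$

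By (5.20) and (5.21), $\sqrt N\|\tilde\theta_N-\hat\theta_N\|_{-3}\to0$ in probability. In view of (5.19), it suffices to find the limits in $H^{-3}_\diamond$ of the Gaussian measures $\mathcal N(0,NC_N)$ and of the variables $\sqrt N\zeta_N$. Both sequences are tight, by (5.21) with $s=-5/2$ and the compact embedding $H^{-5/2}\hookrightarrow H^{-3}$.

Let $\psi\in H$ be smooth, and put $\chi_N=(\mu_N\mathcal K)^{-1}\psi$. Then $\chi_N\to\chi$ in $H^\alpha_\diamond$, and

$$NC_N\psi=\chi_N-T_N\chi_N\longrightarrow\chi\qquad\text{in }H^{-1}_\diamond$$

by (5.22). Thus $\langle NC_N\psi,\psi\rangle\to\langle\chi,\psi\rangle$, which identifies the first limit as the law of $X$. Moreover,

$$\sqrt N\langle\zeta_N,\psi\rangle=\mathbb G_N(U_{NC_N\psi})=\mathbb G_N(U_\chi)+o_{\mathbb P}(1).$$

The field $U_\chi$ is bounded, and $\langle r,U_\chi\rangle_Q=\langle\phi^*(0),\chi\rangle=0$ by (5.3). By Condition 3.6 and dominated convergence, the variance of $\mathbb G_N(U_\chi)$ tends to $\langle(\Sigma+\mu'rr^{\mathsf T})U_\chi,U_\chi\rangle_Q$. Lyapunov's central limit theorem identifies the second limit as the law of $X'$.

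**Part (ii).** Lemma A.1 holds on $[0,t_1]$. By its part (ii), for $\theta\in\mathcal B_N$,

$$\sqrt N\,\|u_\theta-u^*-U_{\theta-\theta^*}\|_{L^\infty([0,t_1]\times\mathbb T^2)}\lesssim\sqrt N\|\theta-\theta^*\|_2^2\lesssim N^{-7/38}.$$

The same bound holds for $\tilde\theta_N$, because $\|\tilde\theta_N-\theta^*\|_2\lesssim N^{-13/38}$ by Lemma 5.5 and convexity of $\mathcal B_N$. By Lemma A.1(i), the map $h\mapsto U_h$ is bounded from $H^{-3}_\diamond$ into $C([t_0,t_1]\times\mathbb T^2,\mathbb R^2)$. The claim now follows from part (i) and the continuous mapping theorem. ∎

## Appendix A: Analysis and PDE theory

We use the following classical facts. For (F1) and (F2), see Constantin and Foias (1988) and Robinson (2001).

**(F1) Well-posedness.** For $\theta\in H$, equation (2.1) has a unique global solution. It belongs to $\mathcal Y^0$ on bounded time intervals and is smooth for $t>0$. The map $\theta\mapsto u_\theta$ is locally Lipschitz from $H$ to $\mathcal Y^0$. It sends weakly convergent sequences in $H$ to strongly convergent sequences in $L^2(Q)$. For integers $k\ge1$, it sends bounded subsets of $H^k_\diamond$ to bounded subsets of $\mathcal Y^k$.

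**(F2) A priori bounds.** With constants depending only on $\nu$ and $f$, and for $t\ge s\ge0$,

$$\|u(t)\|_0^2\le e^{-c(t-s)}\|u(s)\|_0^2+C_0,\qquad\frac d{dt}\|u\|_1^2+\nu\|u\|_2^2\le C,$$

$$\|\operatorname{curl}u(t)\|_{L^4}\le\|\operatorname{curl}\theta\|_{L^4}+Ct .$$

**(F3) Products.** For $k\ge2$ and $|s|\le k$, we have $\|ab\|_s\lesssim\|a\|_k\|b\|_s$. For $s\ge0$,

$$\|ab\|_s\lesssim\|a\|_{L^\infty}\|b\|_s+\|a\|_s\|b\|_{L^\infty}.$$

Also $\|ab\|_1\lesssim\|a\|_{W^{1,4}}\|b\|_1$ and $H^2\hookrightarrow W^{1,4}\hookrightarrow L^\infty$.

**(F4) The heat semigroup.** For $1<p<\infty$, $p\le p'\le\infty$, integers $j\ge0$ and $0<t\le2$,

$$\|\nabla^je^{-\nu tA}PF\|_{L^{p'}}\lesssim t^{-j/2-1/p+1/p'}\|F\|_{L^p}.$$

For real $s$, the solution of $\partial_tv+\nu Av=PF$, $v(0)=h$, satisfies the maximal regularity bound $\|v\|_{\mathcal Y^s}\lesssim\|h\|_s+\|F\|_{L^2H^{s-1}}$. Finally, a mode-by-mode computation gives

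$$\int_0^1t^{1/2}\|e^{-\nu tA}h\|_{s+3/2}^2\,dt\lesssim\|h\|_s^2 .$$

**Lemma A.1.** *Let $k\ge2$ be an integer. The following statements hold on $[0,1]$, and likewise on any bounded time interval.*

*(i) Let $u_1,u_2\in CH^k_\diamond$, $|s|\le k$, $h\in H^s_\diamond$ and $F\in L^2H^{s-1}_\diamond$. The problem*

$$\partial_tU+\nu AU+B[u_1,U]+B[U,u_2]=F,\qquad U(0)=h,$$

*has a unique solution in $\mathcal Y^s$, and $\|U\|_{\mathcal Y^s}\lesssim\|h\|_s+\|F\|_{L^2H^{s-1}}$. If $F=0$, then $\|U\|_Q\asymp\|h\|_{-1}$ and $\|U\|_{\mathcal Y^k([\tau,1])}\le C_\tau\|h\|_{-k}$ for $\tau>0$. The constants are uniform for $u_1,u_2$ in bounded sets.*

*(ii) Let $\theta,\theta'$ range over a bounded subset of $H^2_\diamond$. Put $h=\theta-\theta'$ and $w=u_\theta-u_{\theta'}$, and take $U_h$ along $u_{\theta'}$. Then*

$$\|w\|_Q\asymp\|h\|_{-1},\qquad\|w\|_{\mathcal Y^2}\lesssim\|h\|_2,\qquad\|w-U_h\|_{\mathcal Y^2}\lesssim\|h\|_2^2 .$$

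*(iii) For $u\in\mathcal Y^0$ and $F\in L^2(Q)$, equation (2.3) has a unique solution $\phi\in\mathcal Y^1$. If $u\in\mathcal Y^k$ and $0\le s\le k+1$, then $\|\phi\|_{\mathcal Y^{s+1}}\lesssim\|F\|_{L^2H^s}$.*

*(iv) The maps $H^k_\diamond\ni\theta\mapsto u_\theta\in\mathcal Y^k$ and $\mathcal Y^k\times L^2H^{k+1}\ni(u,F)\mapsto\phi\in\mathcal Y^{k+2}$ are analytic.*

*(v) For $\theta\in H^2_\diamond$ and $L=1+\|\theta\|_2$,*

$$\|u_\theta\|_{CW^{1,4}}+\|u_\theta\|_{L^2H^2}\lesssim L,\qquad\|u_\theta\|_{H^1H^1}\lesssim L^2 .$$

*Proof.* (i) Write $B$ in divergence form. Then (F3) gives

$$\|B[u_1,U]+B[U,u_2]\|_{s-1}\lesssim\|U\|_s .$$

The $H^s$ energy estimate, Gronwall's inequality and Galerkin approximation give existence, uniqueness and the bound.

Let $F=0$. The case $s=-1$ gives $\|U\|_Q\lesssim\|h\|_{-1}$. Conversely, the equation gives $\|\partial_tU\|_{L^2H^{-2}}\lesssim\|U\|_Q$, and therefore

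$$\|h\|_{-1}\lesssim\|U\|_{\mathcal Y^{-1}}\lesssim\|U\|_Q .$$

For the smoothing bound, note that every time interval contains a point at which $\|U(t)\|_{s+1}\lesssim\|h\|_s$, with a constant depending on its length. Restart the equation there, and repeat finitely many times.

(ii) The difference $w$ solves the equation in (i) with $u_1=u_\theta$, $u_2=u_{\theta'}$ and $F=0$. The remainder $w-U_h$ solves it with $u_1=u_2=u_{\theta'}$, zero initial value and $F=-B[w,w]$. Finally, $\|B[w,w]\|_1\lesssim\|w\|_2^2$.

(iii) For the first statement, apply the $H^1$ energy estimate backwards in time. Use

$$\|(S\phi)u\|_0\lesssim\|u\|_{L^4}\|\phi\|_1^{1/2}\|\phi\|_2^{1/2}$$

and $u\in L^4(Q)$. For the second, apply the $H^{s+1}$ energy estimate. Use $\|(S\phi)u\|_s\lesssim\|u\|_{k+1}\|\phi\|_{s+1}$ and $u\in L^2H^{k+1}$.

(iv) The map $u\mapsto(\partial_tu+\nu Au+B[u,u],u(0))$ is a continuous polynomial from the $H$-valued elements of $\mathcal Y^k$ to $L^2H^{k-1}_\diamond\times H^k_\diamond$. Its derivative is invertible by (i), so the analytic inverse function theorem applies. By (iii), the left side of (2.3) defines an isomorphism from the $H$-valued $\phi\in\mathcal Y^{k+2}$ with $\phi(1)=0$ onto $L^2H^{k+1}_\diamond$. It depends affinely and continuously on $u\in\mathcal Y^k$, so its inverse is analytic in $u$.

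(v) The first bound follows from (F2) and $\|u\|_{W^{1,4}}\lesssim\|\operatorname{curl}u\|_{L^4}$. By (F3),

$$\|B[u_\theta,u_\theta]\|_{L^2H^1}\lesssim\|u_\theta\|_{L^\infty(Q)}\|u_\theta\|_{L^2H^2}\lesssim L^2 .$$

Maximal regularity gives the second bound. ∎

## Appendix B: An absorption lemma

**Lemma B.1.** *Let $\gamma_1<\gamma_0$, and let $\mathsf T$ be an integral operator with non-negative kernel that is bounded on $E_{\gamma_0}$ and on $E_{\gamma_1}$. Let $\omega\ge0$ be bounded, with $\omega(0+)=0$. Suppose that $0\le y\in E_{\gamma_0}$ and that $y\le y_1+\mathsf T(\omega y)$ for some $y_1\in E_{\gamma_1}$. Then $y\in E_{\gamma_1}$.*

*Proof.* Choose $\tau>0$ so small that $\mathsf T_0z=\mathsf T(\omega\mathbf 1_{(0,\tau]}z)$ has norm at most $\frac12$ on both spaces. Since $y$ is bounded on $(\tau,1]$, the function $y_2=y_1+\mathsf T(\omega\mathbf 1_{(\tau,1]}y)$ belongs to $E_{\gamma_1}$. Iterating $y\le y_2+\mathsf T_0y$ gives

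$$y\le\sum_{j<n}\mathsf T_0^jy_2+\mathsf T_0^ny .$$

The sum is bounded in $E_{\gamma_1}$, uniformly in $n$. The last term tends to zero in $E_{\gamma_0}$, and hence pointwise. ∎
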